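# Classification of mixed states of quantum spin chains with strong and weak symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pure symmetry protected states of spin chains are classified by $H^2(G,U(1))$. We prove a classification of mixed states, with respect to shallow circuits of channels that are weakly symmetric under a compact group $G$ and strongly symmetric under a normal subgroup $K$. To a state with rapidly decaying correlations and an approximate Markov property we attach its unbroken symmetry group $H$, its strong symmetry group $N$, and an $H$-equivariant central extension of $N$. This triple is a complete invariant, all admissible triples occur, and the triples also decide when one state can be converted irreversibly into another. For finite $G$, this covers all periodic states of this kind. For compact $G$ we assume that $H\subset G$ and $N\subset K$ have finite index, and we show that the classification fails without the latter assumption.

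## 1 Introduction

For closed spin chains with an on-site symmetry $G$, the classification of phases is settled. Symmetric short-range entangled pure states are labelled by $H^2_{\rm Borel}(G,U(1))$. This was discovered for matrix product states [2, 3, 4], and proved in infinite volume for finite groups in [5, 6] and for compact groups in [1]. A chain coupled to an environment is in a mixed state and evolves irreversibly. Two such states are said to be in the same phase if each can be turned into the other by a shallow circuit of local channels [7, 8].

A symmetry can constrain a channel in two ways. It is *weak* if the channel is covariant, and *strong* if moreover no charge is exchanged with the environment. This leads to phenomena that are absent for pure states. A weak symmetry protects no phase on its own, but it can do so together with a strong one [9, 10]. Some phases contain no pure state [11]. A strong symmetry can break spontaneously to a weak one [12].

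Classifications that account for these effects have been proposed on physical grounds in [10, 11, 13, 14, 15, 16]. In particular, for finite groups, the phases in [15] are labelled by a subgroup, a normal subgroup of it, and cohomological data. On the rigorous side, string order survives strongly symmetric channels [9], and clustering Markov states can be prepared efficiently when no symmetry is imposed [18]. Strong symmetry in infinite volume was defined in [17], where it leads to a Lieb–Schultz–Mattis theorem. To our knowledge, it has not been proved that any of the proposed lists is complete, that is, that general states with equal labels can be connected by symmetric channels.

The present paper proves such a theorem. It treats ordinary symmetry breaking, strong-to-weak symmetry breaking and symmetry protected order together. It also determines the order relation between phases given by one-way conversion. We assume no tensor network form, and we assume nothing about purifications.

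The index is the characteristic invariant of Connes and Jones [19] for the symmetry action on the half-chain factor. The main work is to prove completeness, because the recovery channels provided by the Markov property do not conserve charge. We join alternating pieces of the two states by small registers that carry the edge charges. We then show that the resulting channels can be corrected so as to conserve charge exactly.

## 2 Setup and Main Result

Throughout, $G$ is a compact metrizable group and $K\subset G$ is a closed normal subgroup. All subgroups are closed, and Haar measures are normalized.

### 2.1 Algebras

A *chain* assigns to each $j\in\mathbb Z$ a finite-dimensional Hilbert space $\mathcal H_j$ with a continuous unitary representation $U_j$ of $G$. We denote the quasi-local algebra by $\mathcal A$ and the subalgebra of $X\subset\mathbb Z$ by $\mathcal A_X$. For finite $X$ we put $U_X(g)=\otimes_{j\in X}U_j(g)$. On any other representation space we simply write $U(g)$. The induced automorphisms are always called $\beta_g$.

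For a functional $\varphi$, let $\|\varphi\|_X$ be the norm of its restriction $\varphi_X$ to $\mathcal A_X$. The $r$-neighbourhood of an interval $C$ is $C_r$. As in [1], $\mathcal F$ is the class of non-increasing positive functions on $\mathbb N^+$ that decay faster than any power.

### 2.2 Symmetric circuits

We work in the Heisenberg picture. An *operation* from $\mathcal H_{\rm in}$ to $\mathcal H_{\rm out}$ is a map
$$\mathcal E:B(\mathcal H_{\rm out})\to B(\mathcal H_{\rm in}),\qquad \mathcal E(Y)=\sum_iE_i^*YE_i,\qquad \mathcal E(1)\le1 .$$
It is a *channel* if $\mathcal E(1)=1$. It is *$H$-covariant* if it commutes with $\beta_h$ for $h\in H$. It is *symmetric* if it is $G$-covariant and
$$U(k)E_i=E_iU(k),\qquad k\in K .$$
If $\mathcal H_{\rm in}$ and $\mathcal H_{\rm out}$ are subrepresentations of one space, a symmetric operation can be *completed* to a symmetric channel on that space by adding the Kraus operator $(1-\mathcal E(1))^{1/2}$.

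A *layer* is a tensor product of symmetric channels, called gates, over a partition of $\mathbb Z$ into intervals of bounded length. A *symmetric circuit* is a finite composition of layers. Its *range* is the sum over the layers of the largest gate length.

### 2.3 Equivalence of states

An *enlargement* of a chain is a chain together with equivariant isometries $\mathcal H_j\to\hat{\mathcal H}_j$. States are carried along by these isometries. Stacking with a special product state in the sense of [1] is an example.

**Definition 2.1.** Let $\rho,\sigma$ be states on two chains. We write $\rho\to\sigma$ if there is $f\in\mathcal F$ with the following property. For every $\ell$ there is a symmetric circuit $\mathcal C$ of range at most $\ell$, on a common enlargement of the two chains, such that
$$\|\rho\circ\mathcal C-\sigma\|_X\le|X|\,f(\ell)\qquad\text{for all finite intervals }X .$$
The states are *in the same phase* if $\rho\to\sigma$ and $\sigma\to\rho$.

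The relation is transitive: one completes the gates of both circuits on a common enlargement and composes them. It is an infinite-volume version of the definitions in [7, 8].

### 2.4 Short-range states

**Definition 2.2.** A state $\rho$ is *short-range* if there is $f\in\mathcal F$ such that the following hold for all $r$.

**(C)** For all $x$, $\ \|\rho-\rho_{<x}\otimes\rho_{\ge x+r}\|_{\mathbb Z\setminus[x,x+r)}\le f(r)$.

**(M)** For every finite interval $C$ there is a channel $\mathcal R:\mathcal A_{C_r}\to\mathcal A_{C_r\setminus C}$ with $\|\rho\circ\mathcal R-\rho\|\le f(r)$.

In (M), $\mathcal R$ acts as the identity outside $C_r$, so the condition says that an erased interval can be restored from its neighbourhood. If $\rho$ is invariant under a subgroup, we always make $\mathcal R$ covariant by averaging. Appendix A shows that the class contains the $G$-states of [1] and all states with finite correlation length and finite Markov length.

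### 2.5 Unbroken and strong symmetries

For $k\in K$ and a finite interval $C$, define the *string order*
$$s^\rho_C(k)=\sup\{|\rho(U_C(k)Y)|:\ Y\in\mathcal A_{C^c},\ \|Y\|\le1\}.$$
It is non-increasing in $C$. We set
$$H_\rho=\{g\in G:\rho\circ\beta_g=\rho\},\qquad N_\rho=\{k\in K:s_C^\rho(k)=1\text{ for all }C\}.$$
The group $N_\rho$ of *strong symmetries* is a normal subgroup of $H_\rho$, by Lemma 3.1. It expresses the notion of [17] in terms of string order.

**Definition 2.3.** A short-range state $\rho$ is *regular* if $[G:H_\rho]$ and $[K:N_\rho]$ are finite and there are $\ell_0,\delta>0$ such that, for every interval $C$ of length $\ell_0$,
$$\|\rho\circ\beta_g-\rho\|_C\ge\delta\quad(g\in G\setminus H_\rho),\qquad s^\rho_C(k)\le1-\delta\quad(k\in K\setminus N_\rho).$$

Thus a symmetry that is broken must be broken all along the chain. There is no condition if $H_\rho=G$ and $N_\rho=K$. For a periodic state on a periodic chain, the inequalities follow from the finiteness of the indices. Indeed, both quantities are monotone in $C$ and constant on cosets (Lemma 3.1).

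**Definition 2.4.** Let $N$ be normal in $H$. An *$H$-extension of $N$* is a compact metrizable central extension
$$1\to U(1)\to\tilde N\to N\to1$$
with a continuous action of $H$ by automorphisms. The action must fix $U(1)$ and cover conjugation on $N$, and each $n\in N$ must act as conjugation by a lift of $n$. The isomorphism classes form an abelian group $\Lambda(H,N)$ under the Baer product.

If $H'\subset H$, and $N'\subset N$ is a normal subgroup of $H'$, a class $\chi$ restricts to $\chi|_{H',N'}\in\Lambda(H',N')$. We write $e$ for an element of $\tilde N$ and $n$ for its image in $N$.

A triple $(H,N,\chi)$ is *admissible* if $[G:H]<\infty$, $N$ is a normal subgroup of $H$ contained in $K$ with $[K:N]<\infty$, and $\chi\in\Lambda(H,N)$.

### 2.6 Main result

In Section 3 we associate a class $\chi_\rho\in\Lambda(H_\rho,N_\rho)$ to every short-range state.

**Theorem 2.5.** *Let $\rho,\sigma$ be regular states. Then $\rho\to\sigma$ if and only if*
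$$H_\rho\subset H_\sigma,\qquad N_\sigma\subset N_\rho,\qquad \chi_\rho|_{H_\rho,N_\sigma}=\chi_\sigma|_{H_\rho,N_\sigma}.\tag{2.1}$$
*The map $\rho\mapsto(H_\rho,N_\rho,\chi_\rho)$ induces a bijection from the phases of regular states to the admissible triples. The phases with given $(H,N)$ form a group under stacking, isomorphic to $\Lambda(H,N)$.*

In particular, for finite $G$ the theorem classifies all periodic short-range states. For $H=N=G$ it gives $H^2_{\rm Borel}(G,U(1))$. Hence every short-range mixed state with strong symmetry $G$ is in the phase of one of the pure states of [1]. For finite $G=K\times Q$ and $(H,N)=(G,K)$, it gives the group proposed in [10]. In general there are also phases without pure representatives, even for continuous $K$. These cases are worked out in Appendix B.

The setting differs from [1] in two further ways. Our conversions have a superpolynomially small error, whereas [1] connects pure states exactly, by automorphisms. Also, our ancillas are finite-dimensional, but their dimension may depend on the range and on the site. We do not classify states with $[G:H_\rho]=\infty$ or $[K:N_\rho]=\infty$. Appendix B shows that in the latter case there are additional, continuous invariants.

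## 3 The index for short-range states

Let $\rho$ be short-range, with GNS vector $\Omega$. We identify $\mathcal A$ with its image and put $M_X=\mathcal A_X''$ and $M=M_{\mathbb Z}$. For $h\in H_\rho$, let $u_h$ be the unitary defined by $u_ha\Omega=\beta_h(a)\Omega$. Every contraction $Z$ satisfies
$$\|Z\Omega-\Omega\|^2\le2|1-\rho(Z)| .\tag{3.1}$$

Given a scale $r$, we write $a\approx b$ if the norm of $a-b$ is at most $\tilde f(r)$ for some $\tilde f\in\mathcal F$. The function $\tilde f$ may depend on the states, but not on positions or group elements.

### 3.1 Construction of the index

**Lemma 3.1.** *An element $k\in K$ lies in $N_\rho$ if and only if $k\in H_\rho$ and $u_k\in M$. Hence $N_\rho$ is a closed normal subgroup of $H_\rho$. Moreover, $s^\rho_C(kn)=s^\rho_C(k)$ for $k\in K$ and $n\in N_\rho$.*

*Proof.* If $u_n\in M$, then $Y=U_C(n)^*u_n$ is a unitary in $M\cap\mathcal A_C'=M_{C^c}$, and $U_C(n)\Omega=Y^*\Omega$. By Kaplansky's density theorem, $s^\rho_C(kn)=s^\rho_C(k)$ for all $k$. In particular $s^\rho_C(n)=1$.

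Conversely, let $k\in N_\rho$. There are intervals $C^m\uparrow\mathbb Z$ and contractions $Z_m=U_{C^m}(k)Y_m$, with $Y_m$ outside $C^m$, such that $\rho(Z_m)\to1$. By (3.1), $Z_m\Omega\to\Omega$ and $Z_m^*\Omega\to\Omega$. For local $a$ and large $m$ we have $Z_ma=\beta_k(a)Z_m$. Taking expectations gives $k\in H_\rho$. Applying the identity to $\Omega$ gives $Z_m\to u_k$ strongly. ∎

**Lemma 3.2.** *The algebras $M_{<0}$ and $M_{\ge0}$ are factors, and $M\cong M_{<0}\bar\otimes M_{\ge0}$. For $n\in N_\rho$, the automorphism $\beta_n$ is inner on $M_{\ge0}$.*

*Proof.* Three applications of (C) give, for every finite interval $C$,
$$\|\rho-\rho_C\otimes\rho_{C_r^c}\|_{C\cup C_r^c}\le3f(r).\tag{3.2}$$
By [21, Theorem 2.6.10], $\rho$, $\rho_{<0}$ and $\rho_{\ge0}$ are factor states. By (C), the factor states $\rho$ and $\rho_{<0}\otimes\rho_{\ge0}$ agree asymptotically outside large intervals. They are therefore quasi-equivalent [21, Corollary 2.6.11], which proves the first claim.

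Choose a normal functional $\varphi$ on $M_{<0}$ with $y=(\varphi\otimes{\rm id})(u_n)\neq0$. Then $yb=\beta_n(b)y$ for $b\in M_{\ge0}$. So $y^*y$ and $yy^*$ are central, and $y$ is a multiple of a unitary. ∎

Define
$$\tilde N_\rho=\{(n,w)\in N_\rho\times\mathcal U(M_{\ge0}):\ {\rm Ad}(w)=\beta_n\text{ on }M_{\ge0}\},\qquad h\cdot(n,w)=(hnh^{-1},\beta_h(w)).$$
With the strong topology on the unitaries, this is a Polish group. It maps continuously onto $N_\rho$ with kernel $U(1)$, so it is compact by the open mapping theorem. It is an $H_\rho$-extension of $N_\rho$, and **$\chi_\rho$ is its class.**

### 3.2 String operators

A matrix-valued function $T$ on a group is *positive definite* if all block matrices $[T(e_i^{-1}e_j)]_{ij}$ are positive. This property is preserved by tensor products and by completely positive maps. If $T(1)\le1$, the values of $T$ are contractions. We call $T$ *$H$-covariant* if $\beta_h(T(e))=T(h\cdot e)$.

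**Lemma 3.3.** *For all $x$ and $r$ there are continuous, positive definite, $H_\rho$-covariant functions*
$$L_x:\tilde N_\rho\to\mathcal A_{[x-r,x)},\qquad R_x:\tilde N_\rho\to\mathcal A_{[x,x+r)},$$
*equal to $1$ at the identity. They satisfy $L_x(ze)=\bar zL_x(e)$ and $R_x(ze)=zR_x(e)$ for $z\in U(1)$, and*
$$L_x(e)\,U_{[x,y)}(n)\,R_y(e)\,\Omega\approx\Omega\qquad(x\le y),\tag{3.3}$$
$$R_x(e)\,L_y(e)\,\Omega\approx U_{[x,y)}(n)\,\Omega\qquad(y-x\ge2r).\tag{3.4}$$

*Proof.* For $e=(n,w)$, define unitaries $w^+_x\in M_{\ge x}$ and $w^-_x\in M_{<x}$ by
$$w_0^+=w,\qquad w_x^+=U_{[x,y)}(n)\,w_y^+\quad(x\le y),\qquad w_x^-w_x^+=u_n .$$
As functions of $e$, these are covariant representations, in which $z\in U(1)$ acts as $z$ and $\bar z$ respectively.

Let $\mathcal R$ be the channel of (M) for $C=[x+r,x+2r)$. It maps $M_{\ge x}$ normally into $\mathcal A_{[x,x+r)}\otimes M_{\ge x+2r}$. Hence
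$$\Theta=({\rm id}\otimes\rho_{\ge x+2r})\circ\mathcal R:\ M_{\ge x}\to\mathcal A_{[x,x+r)}$$
is normal, unital, completely positive and covariant. By (M), (C) and Kaplansky's theorem, $|\rho(a\Theta(b))-\rho(ab)|\le2f(r)$ for contractions $a\in M_{<x}$ and $b\in M_{\ge x}$.

Set $R_x=\Theta(w_x^+)$, and define $L_x$ from $w_x^-$ by the mirror construction. Since $u_n\Omega=\Omega$, the bound (3.1) gives
$$w_x^-R_x\Omega\approx\Omega,\qquad L_xw_x^+\Omega\approx\Omega .$$
The first relation says that $R_y\Omega\approx w_y^+\Omega$. Therefore $L_xU_{[x,y)}R_y\Omega\approx L_xw_x^+\Omega\approx\Omega$, which is (3.3). Next,
$$(w_x^-R_x)(L_yw_y^+)\Omega\approx\Omega=w_x^-U_{[x,y)}w_y^+\Omega .$$
The unitary $w_x^-w_y^+$ commutes with $\mathcal A_{[x,y)}$, so we can cancel it and obtain (3.4). ∎

The next lemma shows that the index can be read off from any such string operator, and that fixed accuracy is enough.

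**Lemma 3.4.** *There is $r_0$, depending only on $\rho$, with the following property. Let $H\subset H_\rho$, let $N\subset N_\rho$ be a normal subgroup of $H$, and let $\tilde N'$ be an $H$-extension of $N$. Let $y-x\ge3r_0$.*

*Suppose that $L'$ is a continuous, positive definite, $H$-covariant function on $\tilde N'$ with values in a local subalgebra of $\mathcal A_{<x}$, with $L'(1)\le1$ and $L'(ze')=\bar zL'(e')$. Suppose that for every $e'$ there is a contraction $R'\in\mathcal A_{\ge y}$ with*
$$|\rho(L'(e')\,U_{[x,y)}(n)\,R')|\ge0.9 .$$
*Then the class of $\tilde N'$ is $\chi_\rho|_{H,N}$.*

*Proof.* Let $E$ be the compact group of pairs $(e',e)\in\tilde N'\times\tilde N_\rho$ with the same image in $N$. Put $p(e',e)=\rho(L'(e')R_x(e))$, with $R_x$ taken at scale $r=r_0$. By (3.4) and (C),
$$\rho(L'U_{[x,y)}R')\approx\rho(L'R_x\cdot L_yR')\approx\rho(L'R_x)\,\rho(L_yR').$$
So $|p|\ge0.8$ on $E$ if $r_0$ is large.

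The function $p$ is continuous, positive definite and $H$-invariant. Thus $p=\sum_\pi{\rm Tr}(D_\pi\pi(\cdot))$, where the sum is over irreducible representations of $E$, $D_\pi\ge0$, and the numbers $t_\pi={\rm Tr}\,D_\pi$ add up to at most $1$. By Schur orthogonality,
$$\frac12<\int_E|p|^2=\sum_\pi\frac{{\rm Tr}\,D_\pi^2}{\dim\pi}\le\max_\pi\frac{t_\pi}{\dim\pi}.$$
Hence there is a character $\lambda$ of $E$ with $t_\lambda>1/2$. It is unique, and therefore $H$-invariant. Since it occurs in $p$, it satisfies $\lambda(z'e',ze)=\overline{z'}z\,\lambda(e',e)$. Its kernel is then the graph of an isomorphism of $H$-extensions. ∎

### 3.3 Properties of the index

**Proposition 3.5.** *If $\rho,\sigma$ are short-range and $\rho\to\sigma$, then (2.1) holds.*

*Proof.* For $g\in H_\rho$, the state $\rho\circ\mathcal C$ is $\beta_g$-invariant. Letting $\ell\to\infty$ gives $g\in H_\sigma$.

For the other claims we pull back string operators, as in [9]. Take $r=\ell$, $x=-3\ell$ and $y=3\ell$. For $e'\in\tilde N_\sigma$, let $S=L^\sigma_x(e')U_{[x,y)}(n)R^\sigma_y(e')$, with the endpoint operators extended by zero to the enlargement. By (3.3) and Definition 2.1, $\rho(\mathcal C(S))\to1$ as $\ell\to\infty$, uniformly in $e'$.

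Consider one layer. Let $x_1\ge x$ and $y_1\le y$ be the gate boundaries closest to $x$ and $y$. The gates in between fix $U_{[x_1,y_1)}(n)$, because $n\in K$. The layer therefore maps $S$ to an operator of the same form, with new left endpoint operator
$$\mathcal C_{<x_1}\big(L^\sigma_x(e')\,U_{[x,x_1)}(n)\big),$$
where $\mathcal C_{<x_1}$ is the product of the gates to the left of $x_1$. This function of $e'$ is again positive definite and covariant. We iterate over the layers and compress to the chain of $\rho$. The result is
$$\rho(L'(e')\,U_{[x',y')}(n)\,R'(e'))\to1,\qquad[x',y')\supset[-2\ell,2\ell).$$
So $s^\rho_C(n)=1$ for every $C$, that is, $N_\sigma\subset N_\rho$. Lemma 3.4, with $H=H_\rho$ and $\tilde N'=\tilde N_\sigma$, gives the last condition in (2.1). ∎

**Lemma 3.6.** *If $\rho$ and $\sigma$ are regular with the same pair $(H,N)$, then so is the stack $\rho\otimes\sigma$, and $\chi_{\rho\otimes\sigma}=\chi_\rho\chi_\sigma$.*

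*Proof.* Conditions (C) and (M) pass to tensor products, and $s^{\rho\otimes\sigma}_C=s^\rho_Cs^\sigma_C$. This gives the first claim. The function $L^\rho_x\otimes L^\sigma_x$ is defined on the Baer product, and Lemma 3.4 applies to it by (3.3). ∎

### 3.4 Surjectivity

For a representation $\mathcal Q$ of a finite-index subgroup $H$, we denote the induced representation of $G$ by
$$\hat{\mathcal Q}=\bigoplus_{gH\in G/H}U(g)\mathcal Q .$$
We call the summands *fibres*. The normalized trace on $\mathcal Q$ defines a state $t_{\mathcal Q}$ on $B(\hat{\mathcal Q})$.

**Lemma 3.7.** *Let $(H,N)$ come from an admissible triple. There is a finite-dimensional representation $\mathcal Q$ of $H$, trivial on $N$, with ${\rm Tr}_{\mathcal Q}\,U(k)=0$ for all $k\in(K\cap H)\setminus N$.*

*Proof.* The group $F=(K\cap H)/N$ is finite and normal in $H/N$. Take a finite-dimensional representation of $H/N$ that contains every irreducible representation of $F$. For an $H$-orbit $O$ of these, the sum of the corresponding isotypic components is $H$-invariant. The members of $O$ have a common dimension $d_O$ and a common multiplicity $m_O$. Taking $d_O\prod_{O'\ne O}m_{O'}$ copies for each $O$ gives a multiple of the regular representation of $F$. ∎

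**Proposition 3.8.** *Every admissible triple $(H,N,\chi)$ is the index of a translation invariant regular state.*

*Proof.* Let $\tilde N$ represent $\chi$, and choose an irreducible representation of $\tilde N$ in which $z\in U(1)$ acts as $z$. Its $H$-orbit is finite, since $H$ is compact and the dual of $\tilde N$ is discrete. Let $w$ be the direct sum over the orbit, and let $D$ be the span of $w(\tilde N)$. The formula $\beta_h(w(e))=w(h\cdot e)$ defines an action of $H$ on the algebra $D$, which preserves the normalized trace $t$.

Put $P=D\otimes\bar D$ and $v_n=w(e)\otimes\overline{w(e)}$. Then $v$ is a representation of $N$, with $\beta_h(v_n)=v_{hnh^{-1}}$ and $\beta_n={\rm Ad}(v_n)$ on $P$. Represent $P$ faithfully on a space $\mathcal H_0$. On
$$\{\xi\in L^2(H,\mathcal H_0):\ \xi(hn)=v_n^*\xi(h)\},$$
let $H$ act by left translation and let $(p\xi)(h)=\beta_{h^{-1}}(p)\xi(h)$. This is a faithful covariant representation of $P$, in which $U(n)=v_n$. Applying $P$ to a large enough finite-dimensional $H$-invariant subspace gives a finite-dimensional space $\mathcal V$ with the same properties.

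Place a copy of $\mathcal V$ at every site. On $\bar D_j\otimes D_{j+1}$, take the $H$-invariant bond state $\bar a\otimes b\mapsto t(a^*b)$. Extend the product of the bond states to $\otimes_jB(\mathcal V)$ by the trace-preserving conditional expectations $B(\mathcal V)\to P$. Stack with the trace on $\mathcal Q$ from Lemma 3.7 at every site. Finally, embed $\mathcal V\otimes\mathcal Q$ in its induced representation. Call the resulting state $\rho$.

Conditions (C) and (M) hold without error. To restore an interval, one prepares all bond states that touch it. The state is supported on one fibre at each site, so $H_\rho=H$. For $k\in K\setminus N$ we have $s^\rho_C(k)=0$, either because $k$ moves the fibre or by Lemma 3.7. The operators $L'=\overline{w(e)}\in\bar D_{x-1}$ and $R'=w(e)\in D_y$ satisfy $\rho(L'U_{[x,y)}(n)R')=1$. Hence $N_\rho=N$, and $\chi_\rho=\chi$ by Lemma 3.4. ∎

### 3.5 Completeness of Classification

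**Theorem 3.9.** *If regular states $\rho,\sigma$ satisfy (2.1), then $\rho\to\sigma$, by circuits with four layers.*

We prove this in Section 5. It implies the main result.

*Proof of Theorem 2.5.* The criterion (2.1) is Proposition 3.5 together with Theorem 3.9. Applied in both directions, it says that two regular states are in the same phase exactly when their triples coincide. Surjectivity is Proposition 3.8, and the group structure is Lemma 3.6. ∎

## 4 Technical Preliminaries

### 4.1 Detecting broken symmetries

**Lemma 4.1.** *Let $\rho$ be regular, put $H=H_\rho$, and let $C$ be an interval of length at least $r$.*

*(a) $s^\rho_C(k)\approx0$ for $k\in K\setminus N_\rho$.*

*(b) There is an $H$-invariant positive $\Pi\in\mathcal A_C$ with $\sum_{gH\in G/H}\beta_g(\Pi)\le1$ and $\rho(\Pi)\approx1$.*

*Proof.* Let $m$ be a small constant times $\sqrt r$. Inside $C$, choose $m$ intervals $C^i$ of length $\ell_0$ whose $m$-neighbourhoods $W_i$ lie in $C$ and are at mutual distance larger than $m$.

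(a) Let $\mathcal R_i$ restore $C^i$ from $W_i$. The channels $\frac12({\rm id}+\mathcal R_i)$ preserve $\rho$ up to $f(m)$ each, and they map $U_{W_i}(k)$ to
$$T_i=\tfrac12\big(U_{W_i}(k)+\mathcal R_i(U_{W_i}(k))\big).$$
The operator $\mathcal R_i(U_{W_i}(k))$ is a contraction supported outside $C^i$. Hence
$$\rho(T_i^*T_i)\le\tfrac12\big(1+s^\rho_{C^i}(k)\big)\le1-\delta/2 .$$
For a contraction $Y$ outside $C$, the Cauchy–Schwarz inequality and (C) give
$$|\rho(U_C(k)Y)|\le mf(m)+\rho\Big(\prod_iT_i^*T_i\Big)^{1/2}\le mf(m)+\big((1-\delta/2)^m+mf(m)\big)^{1/2}\approx0 .$$

(b) Fix $g\notin H$. Each $\mathcal A_{C^i}$ contains a projection whose expectation in $\rho$ exceeds that in $\rho\circ\beta_g$ by at least $\delta/2$. In both states, these projections are independent up to an error $mf(m)$. By Hoeffding's inequality, a spectral projection $P_g$ of their sum has $\rho(P_g)\approx1$ and $\rho(\beta_g(P_g))\approx0$.

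Carry this out on disjoint subintervals of $C$ for the finitely many cosets $Hg\neq H$. Multiply the projections and average the product over $H$. We obtain an $H$-invariant $0\le A\le1$ with $\rho(A)\approx1$ and $\rho(\beta_g(A))\approx0$ for all $g\notin H$.

Put $B=\sum_{gH\ne H}\beta_g(A)$ and $\Pi=(A+B)^{-1/2}A(A+B)^{-1/2}$, with inverses taken on the support. Since $A+B$ is $G$-invariant, $\sum_{gH}\beta_g(\Pi)\le1$. The inequality $1-\Pi\le2(1-A)+4B$ of [22, Lemma 2] gives $\rho(\Pi)\approx1$. ∎

### 4.2 Storing an edge charge in a register

From now on, $(H,N)$ comes from an admissible triple.

**Lemma 4.2.** *Let $\mathcal H$ be a finite-dimensional representation of $H$. Let $T:N\to B(\mathcal H)$ be continuous, positive definite and $H$-covariant, with $T(1)=1$. For every $\epsilon>0$ there are a finite-dimensional representation $\mathcal K$ of $G$ and an $H$-covariant channel $\mathcal J:B(\mathcal K)\to B(\mathcal H)$ with*
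$$\|\mathcal J(U(n))-T(n)\|\le\epsilon,\qquad n\in N .$$

*Proof.* By Naimark's theorem, $T(n)=J^*v(n)J$ for an isometry $J$ and a strongly continuous unitary representation $v$ of $N$. By the Peter–Weyl theorem, $J$ is within $\epsilon/2$ of an isometry $J_1$ into a finite-dimensional subrepresentation of $v$. This subrepresentation is contained in the restriction of a finite-dimensional representation $\mathcal K$ of $G$. The channel $Y\mapsto J_1^*YJ_1$ satisfies the bound. Since $T$ is covariant, so does its average over $H$. ∎

### 4.3 Making a channel symmetric

The following lemma is the main step. It treats a channel that nearly conserves the $N$-charge in a given state, and whose output has no string order for the other elements of $K$. One ancilla suffices to make such a channel exactly symmetric. The fibre of the ancilla serves as a reference frame for $G/H$ (compare [20]), and its state within the fibre supplies a random charge.

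**Lemma 4.3.** *Let $\mathcal H_{\rm in},\mathcal H_{\rm out}$ be finite-dimensional representations of $G$. Let $\mathcal E$ be an $H$-covariant channel between them, and let $\tau_0$ be an $H$-invariant state on $B(\mathcal H_{\rm in})$. Assume that, for some $0<\epsilon\le1$,*

*(i) $|\tau_0(\mathcal E(U(n))U(n)^*)-1|\le\epsilon$ for $n\in N$;*

*(ii) $\|\mathcal E(U(k))\|\le\epsilon$ for $k\in K\setminus N$.*

*Let $\mathcal Q$ be as in Lemma 3.7. Then there is a symmetric operation $\tilde{\mathcal E}$ from $\hat{\mathcal Q}\otimes\mathcal H_{\rm in}$ to $\mathcal H_{\rm out}$ such that*
$$\|(t_{\mathcal Q}\otimes\tau)\circ\tilde{\mathcal E}-\tau\circ\mathcal E\|\le c\sqrt\epsilon$$
*for every extension $\tau$ of $\tau_0$ to $B(\mathcal H_{\rm in})\otimes\mathcal B$, with $\mathcal B$ any matrix algebra. The constant $c$ depends only on $[K:N]$.*

*Proof.* Let $P$ be the projection onto the fibre $\mathcal Q$. Take a minimal Stinespring representation $P\otimes\mathcal E(Y)=V^*(Y\otimes1)V$. Put $m=[K\cap H:N]$ and
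$$V_g=(U(g)\otimes1)\,V\,U(g)^*,\qquad\bar V_{kN}=\int_NV_{kn}\,dn,$$
$$W=m^{-1/2}\sum_{kN\in K/N}\bar V_{kN}=m^{-1/2}[K:N]\int_KV_k\,dk .$$
By construction, $W$ intertwines the actions of $K$.

*Norm.* We have
$$V_{k'}^*V_k=U(k')\big(P\otimes\mathcal E(U(k'^{-1}k))\big)U(k)^* .$$
By (ii), the terms of $W^*W$ coming from two different cosets have norm at most $\epsilon$. Each $\bar V_{kN}$ is a contraction supported on the fibre over $kH$, and each of these fibres occurs for exactly $m$ cosets. So $\|W\|^2\le1+c_1\epsilon$, with $c_1=[K:N]^2$.

*Covariance.* For $h\in H$, $V_h$ is a minimal Stinespring operator of the same map as $V$. Hence $V_h=(1\otimes y_h)V$ with $y_h$ unitary. The Haar measure of $K$ is invariant under conjugation by $h$, so
$$(U(h)\otimes1)\,W\,U(h)^*=(1\otimes y_h)W .$$
Thus $\mathcal E_1(Y)=W^*(Y\otimes1)W$ is $KH$-covariant. It is supported on the fibres over $KH/H$. Define
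$$\tilde{\mathcal E}=(1+c_1\epsilon)^{-1}\sum_{gKH\in G/KH}\beta_g\circ\mathcal E_1\circ\beta_g^{-1}.$$
The summands have orthogonal supports, so $\tilde{\mathcal E}(1)\le1$. The map is $G$-covariant. Its Kraus operators intertwine $K$, because $K$ is normal.

*Action on the state.* Let $\Psi$ be a purification of $t_{\mathcal Q}\otimes\tau$. Since $P\Psi=\Psi$, only the summand $\mathcal E_1$ contributes, and within it only the cosets in $K\cap H$. Let $k\in K\cap H$ and $n\in N$. The state $t_{\mathcal Q}\otimes\tau_0$ is $H$-invariant and $N$ acts trivially on $\mathcal Q$. Therefore (i) gives
$$\|V_{kn}\Psi-V_k\Psi\|^2=2-2\,{\rm Re}\,\tau_0\big(\mathcal E(U(n))U(n)^*\big)\le2\epsilon .$$
So $W\Psi$ is within $\sqrt{2m\epsilon}$ of $m^{-1/2}\sum_kV_k\Psi$, where $k$ runs over representatives of $(K\cap H)/N$.

For two such representatives and $Y\in B(\mathcal H_{\rm out})\otimes\mathcal B$,
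$$\langle V_{k'}\Psi,YV_k\Psi\rangle=t_{\mathcal Q}\big(U(k'k^{-1})\big)\ \tau\Big(U(k')\,\mathcal E\big(U(k')^*YU(k)\big)\,U(k)^*\Big).$$
For $k\neq k'$ the first factor vanishes, by Lemma 3.7. For $k=k'$ the right-hand side equals $\tau(\mathcal E(Y))$, by covariance. Summing over $k,k'$ proves the bound. ∎

## 5 Proof of Completeness of Classification

We prove Theorem 3.9. Put $H=H_\rho$ and $N=N_\sigma$. By (2.1), we may identify $\tilde N_\sigma$ with the preimage of $N$ in $\tilde N_\rho$, as $H$-extensions. The endpoint operators of both states, at scale $r$, then become functions on one group. We suppress their argument $e$. Let
$$a_i=10ri,\qquad b_i=a_i+5r,\qquad I_i=[a_i,b_i),\qquad J_i=[b_i-r,\,a_{i+1}+r).$$
The $I_i$ are mutually disjoint, and so are the $J_i$.

We first construct an ideal circuit of $H$-covariant channels, by patching as in [18]. We then check the hypotheses of Lemma 4.3 for its gates, and replace them by symmetric ones.

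### 5.1 Inserting pieces of the target state

Let $I=[a,b)$ be one of the $I_i$. The functions $R^\rho_a\otimes L^\sigma_a$ and $L^\rho_b\otimes R^\sigma_b$ do not depend on the lift $e$ of $n$, so they are functions on $N$. Lemma 4.2, with $\epsilon=e^{-r}$, gives registers $\mathcal K_a,\mathcal K_b$ and channels
$$\mathcal J_a:B(\mathcal K_a)\to\mathcal A^\rho_{[a,a+r)}\otimes\mathcal A^\sigma_{[a-r,a)},\qquad\mathcal J_a(U(n))\approx R^\rho_a\otimes L^\sigma_a,$$
$$\mathcal J_b:B(\mathcal K_b)\to\mathcal A^\rho_{[b-r,b)}\otimes\mathcal A^\sigma_{[b,b+r)},\qquad\mathcal J_b(U(n))\approx L^\rho_b\otimes R^\sigma_b .$$
Here $\mathcal A^\rho$ and $\mathcal A^\sigma$ are the algebras of the two chains. Define a channel from $\mathcal H^\rho_I$ to $\mathcal K_a\otimes\mathcal H^\sigma_I\otimes\mathcal K_b$ by
$$\mathcal E_I=({\rm id}\otimes\sigma_{[a-r,b+r)})\circ(\mathcal J_a\otimes{\rm id}\otimes\mathcal J_b).$$
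It prepares a fresh piece of $\sigma$, slightly longer than $I$. The overhanging ends of this piece, together with the ends of $\rho_I$, are converted into the registers, and the rest of $\rho_I$ is discarded. We attach the registers to the sites $a$ and $b-1$. The channel is $H$-covariant because $H\subset H_\sigma$.

By (3.3) for $\sigma$,
$$\mathcal E_I(U(n))\approx R_a^\rho L^\rho_b\ \sigma\big(L^\sigma_aU_I(n)R^\sigma_b\big)\approx R^\rho_aL^\rho_b .$$
By (3.4) and the invariance of $\rho$, hypothesis (i) of Lemma 4.3 holds for $\tau_0=\rho_I$, with $\epsilon\approx0$.

For $k\in K\setminus N$ we have $\mathcal E_I(U(k))=({\rm id}\otimes\sigma)(Z\,U^\sigma_I(k))$, where $Z$ is a contraction in $\mathcal A^\rho_I\otimes\mathcal A^\sigma_{I^c}$. The completely bounded norm of a functional equals its norm. Hence
$$\|\mathcal E_I(U(k))\|\le s^\sigma_I(k)\approx0\tag{5.1}$$
by Lemma 4.1(a). This is hypothesis (ii).

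Let $\tau=\rho\circ\bigotimes_i\mathcal E_{I_i}$. This state is $H$-invariant, and its restriction to the $\sigma$-spins is exactly $\bigotimes_i\sigma_{I_i}$.

### 5.2 Filling the gaps

Write $b=b_i$, $a=a_{i+1}$ and $J=J_i$. Put $I'=[b+r,a-r)$. Let $\mathcal R_1,\mathcal R_2$ be the channels of (M) for $\sigma$ that restore $[b,b+r)$ and $[a-r,a)$ from their $r$-neighbourhoods. Define
$$\mathcal G_J=({\rm id}\otimes\sigma_{I'})\circ(\mathcal R_1\otimes\mathcal R_2):\ \mathcal A^\sigma_J\to\mathcal A^\sigma_{[b-r,b)}\otimes\mathcal A^\sigma_{[a,a+r)} .$$
We regard $\mathcal G_J$ as an $H$-covariant channel whose input consists of everything on $J$. It discards $\mathcal K_b$, $\mathcal K_a$ and the $\rho$-spins on $[b,a)$.

The intervals $I_i$ and $I'$ alternate, with gaps of length $r$. Using (C) and (M) once for each gap, we get for every finite interval $X$
$$\Big\|\tau\circ\bigotimes_i\mathcal G_{J_i}-\sigma\Big\|_X\le c\,(1+|X|/r)\,f(r).\tag{5.2}$$

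The interval $[b+2r,a-2r)\subset I'$ has length $r$ and is not touched by $\mathcal R_1$ or $\mathcal R_2$. So hypothesis (ii) holds for $\mathcal G_J$, by the argument for (5.1).

To check (i), let $Y=L^\sigma_{b-r}R^\sigma_{a+r}$. This contraction is supported in $(I_i\cup I_{i+1})\setminus J$. The estimate behind (5.2), together with (3.3), gives
$$\tau\big(Y\,\mathcal G_J(U(n))\big)\approx\sigma\big(Y\,U_J(n)\big)\approx1 .\tag{5.3}$$
Let $U^{\rm in}(n)$ be the action of $n$ on the whole input of $\mathcal G_J$. When we pull it back through $\mathcal J_b$ and $\mathcal J_a$, the registers provide the endpoint operators of three complete strings:
$$\tau\big(Y\,U^{\rm in}(n)\big)\approx\sigma\big(L^\sigma_{b-r}U_{[b-r,b)}R^\sigma_b\big)\ \rho\big(L^\rho_bU_{[b,a)}R^\rho_a\big)\ \sigma\big(L^\sigma_aU_{[a,a+r)}R^\sigma_{a+r}\big)\approx1 .\tag{5.4}$$

Let $\Omega_\tau$ be the GNS vector of $\tau$. By (3.1), the relations (5.3) and (5.4) give
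$$\mathcal G_J(U(n))\,Y\,\Omega_\tau\approx\Omega_\tau,\qquad Y\,\Omega_\tau\approx U^{\rm in}(n)^*\,\Omega_\tau .$$
Hence $\tau\big(\mathcal G_J(U(n))\,U^{\rm in}(n)^*\big)\approx1$. This is (i), with $\tau_0$ the restriction of $\tau$ to $J$.

### 5.3 Supplying the ancillas

Each of the above gates needs an ancilla in the state $t_{\mathcal Q}$, and the ancillas must themselves be created symmetrically. Let $\omega\in\bar{\mathcal Q}\otimes\mathcal Q$ be the $H$-invariant maximally entangled unit vector. We view it as a vector in the tensor product of the two induced representations. The vectors $U(g)\omega$, for $gH\in G/H$, are orthonormal.

For an interval $C$ of length at least $r$, take $\Pi$ from Lemma 4.1(b) and set
$$E=\sum_{gH\in G/H}\beta_g(\Pi^{1/2})\otimes U(g)\omega .$$
This is a contraction that intertwines $G$, so it is the single Kraus operator of a symmetric operation. Moreover,
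$$\|E\Omega-\Omega\otimes\omega\|^2\le2-2\rho(\Pi^{1/2})\le2(1-\rho(\Pi))\approx0 .$$
Thus, on $\rho$, it approximates the ideal gate that attaches $\omega$ and does nothing else. We attach the $\bar{\mathcal Q}$-half to the left end of $C$ and the $\mathcal Q$-half to the right end.

We use two layers of these gates, before the layers of Sections 5.1 and 5.2.

- The first acts on the intervals $[b_i-1,a_{i+1}]$. It gives each $I_i$ a $\mathcal Q$-half at its left end and a $\bar{\mathcal Q}$-half at its right end.
- The second acts on the intervals $[a_i-1,b_i]$. It does the same for each $J_i$, at sites that lie outside all the $I_j$.

We let the ideal gates $\mathcal E_{I_i}$ and $\mathcal G_{J_i}$ discard their two halves. The $\bar{\mathcal Q}$-half is counted as part of $\mathcal H_{\rm in}$. This does not affect (i) or (ii), because $N$ acts trivially on its fibre. Lemma 4.3, with the $\mathcal Q$-half as ancilla, now gives symmetric operations $\tilde{\mathcal E}_{I_i}$ and $\tilde{\mathcal G}_{J_i}$.

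### 5.4 Proof of Theorem 3.9

Let $\hat{\mathcal H}_j$ be the direct sum of the spaces carried by site $j$ at the five stages of the construction. This is a common enlargement of the two chains. In each layer, a site that is not covered by a gate is moved to the next summand by a one-site operation. Completing all operations gives a symmetric circuit $\mathcal C$ with four layers and range at most $26r$.

Suppose that an operation approximates an ideal channel on some state within $\epsilon$. Then the added Kraus operator has probability at most $\epsilon$ in that state, so completion at most doubles the error.

Fix a finite interval $X$. Its backward light cone contains at most $c(1+|X|/r)$ nontrivial gates. Replace them by the ideal gates one at a time, in the order of the layers, and from left to right within a layer. At each step the gate in question acts on a state produced by ideal gates only, and the later gates cannot increase the error.

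For the first two layers, the error of a replacement is $\approx0$ by Section 5.3. Consider a gate of the third or fourth layer. The partner of its $\mathcal Q$-half belongs to the preceding gate of the same layer. Either that gate has already been made ideal and has discarded the partner, or it lies outside the light cone. In both cases the $\mathcal Q$-half is in the state $t_{\mathcal Q}$ and is uncorrelated with all remaining relevant systems. So Lemma 4.3 applies, and the error is again $\approx0$.

Together with (5.2), this gives
$$\|\rho\circ\mathcal C-\sigma\|_X\le|X|\,\tilde f(r)$$
for some $\tilde f\in\mathcal F$. Taking $r=\lfloor\ell/26\rfloor$ for large $\ell$, we conclude that $\rho\to\sigma$. ∎

## A Examples of short-range states

**Finite correlation length and Markov length.** Suppose that $I(A:C)\le f(|B|)$ and $I(A:C|B)\le f(|B|)$ for all consecutive finite intervals $A,B,C$. Such bounds are studied for one-dimensional Gibbs states in [24, 25]. Pinsker's inequality gives (C).

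For (M), first enlarge the erased interval by $r/2$ on both sides. For consecutive intervals $A_1,B_1,C,B_2,A_2$, subadditivity of entropy gives
$$I(C:A_1A_2|B_1B_2)\le I(A_1:CB_2|B_1)+I(A_1B_1C:A_2|B_2)+I(B_1:B_2).$$
All three terms are rapidly decaying in $r$. The Fawzi–Renner theorem [23] provides a recovery channel for each choice of $A_1,A_2$. Any limit point of these channels, as $A_1$ and $A_2$ grow, satisfies (M).

**Pure states.** A pure state that satisfies (C) also satisfies (M). By (3.2) and Uhlmann's theorem, an isometry splits the Hilbert space of $C_r\setminus C$ into two factors, such that $\Omega$ is close to a product of two vectors. The first vector purifies $C$, and the second purifies $C_r^c$. To restore $C$, apply the isometry, replace the first vector by a fresh copy, and invert the isometry on its range.

Short-range entangled states satisfy (C), see [1, Section 4.4]. By restriction, so do stably short-range entangled states. Thus the $G$-states of [1] are regular, with $(H,N)=(G,K)$.

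## B The groups $\Lambda(H,N)$

**Full strong symmetry.** If $N=H$, the action is determined by the extension. So $\Lambda(H,H)$ is the group of central extensions, which is $H^2_{\rm Borel}(H,U(1))$.

**Weak symmetry only.** The group $\Lambda(H,1)$ is trivial.

**Product groups.** Let $H=N\times Q$ be finite. Then $Q$ acts on $\tilde N$ by multiplication with characters of $N$, and
$$\Lambda(H,N)=H^2(N,U(1))\times{\rm Hom}\big(Q,{\rm Hom}(N,U(1))\big),$$
in agreement with [10].

**Phases without pure states.** If $\rho$ is pure and $G$-invariant, then $M$ contains every $u_g$. So $\chi_\rho$ is the restriction of a central extension of $G$. Classes that are not of this form therefore label phases that contain no pure state. We give two examples with $(H,N)=(G,K)$.

- For $G=\mathbb Z_4$ and $K=\mathbb Z_2$, the generator of $G$ may act on a lift of the generator of $K$ by a sign. So $\Lambda=\mathbb Z_2$, whereas $H^2(\mathbb Z_4,U(1))=0$. This is an intrinsically average phase in the sense of [11].
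- Let $K=U(1)$ be a maximal torus of $SU(2)$ and let $G$ be its normalizer. An element $s\in G\setminus K$ acts on $\tilde K=K\times U(1)$ by $(\theta,z)\mapsto(-\theta,e^{im\theta}z)$, and $m\bmod2$ is the invariant. In a central extension of $G$, the element $s$ would fix the lifts of $s^2$, which is the element $\theta=\pi$. This is impossible for odd $m$.

**Infinite index.** Let $G=K=U(1)$ act on qubits with charges $0$ and $1$. For $0<p\le\frac12$, let $\rho_p$ be the product of the density matrices ${\rm diag}(1-p,p)$. All these states have $H=G$ and $N=1$, and
$$s^{\rho_p}_C(\theta)=|\rho_p(U_C(\theta))|=|1-p+pe^{i\theta}|^{|C|}.$$
Suppose that $\rho_p\to\rho_q$. Take $|X|=\ell^2$ and $\theta=1/\ell$. Pulling back $U_X(\theta)$ as in Proposition 3.5 gives
$$|\rho_q(U_X(\theta))|\le s^{\rho_p}_{X'}(\theta)+\ell^2f(\ell),\qquad|X'|\ge\ell^2-2\ell .$$
In the limit $\ell\to\infty$, this becomes $e^{-q(1-q)/2}\le e^{-p(1-p)/2}$, that is, $q\ge p$. So the states $\rho_p$ lie in pairwise different phases, although their triples coincide. The assumption $[K:N]<\infty$ in Theorem 2.5 can therefore not be omitted.
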